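\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\sS}{{\mathcal S}}
\newcommand{\sW}{{\mathcal W}}

\begin{document}
\title{A Short Determination of the $3x+1$ Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number $2$ and the fractions $\frac{2k+1}{3k+2}$, $k \ge 0$, generate
under multiplication the $3x+1$ semigroup. Applegate and Lagarias showed,
with the aid of a computer, that its elements are the positive rationals
whose denominator is prime to $3$. This paper gives a short, self-contained
proof of their theorem. It uses a few algebraic identities and Fermat's
little theorem, and needs no tables, machine computation, or estimates for
primes.
\end{abstract}

\maketitle

\section{Introduction}

The $3x+1$ function is defined on the positive integers by
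\[
T(n) = \begin{cases}
\frac{n}{2} & \text{for $n$ even},\\[2pt]
\frac{3n+1}{2} & \text{for $n$ odd},
\end{cases}
\]
and the $3x+1$ conjecture predicts that every orbit of $T$ contains $1$;
see \cite{La85} for background. If the orbit of $n$ does contain $1$, then
$n$ is a telescoping product of ratios $\frac{x}{T(x)}$. Farkas \cite{Fa05}
asked what happens when the product is no longer required to telescope.
The finite products of these ratios form the {\em $3x+1$ semigroup}
\[
\sS := \Big\langle\, 2,\ \frac{2k+1}{3k+2} \ \ (k \ge 0) \Big\rangle ,
\]
and he made the following conjecture.

\medskip
\noindent{\bf Weak $3x+1$ Conjecture.}
{\em All positive integers lie in $\sS$.}
\medskip

The reciprocals of the elements of $\sS$ form the {\em wild semigroup}
$\sW$, which is generated by the ratios $\frac{T(x)}{x}$. An integer in
$\sW$ is called {\em wild}. Lagarias \cite{La06} proposed a companion
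conjecture, and showed that it is equivalent to that of Farkas.

\medskip
\noindent{\bf Wild Numbers Conjecture.}
{\em A positive integer is wild if and only if it is prime to $3$.}
\medskip

Applegate and Lagarias \cite{AL06} settled both conjectures by proving the
following result. Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
A positive rational number belongs to $\sS$ if and only if its denominator
in lowest terms is not divisible by $3$. In particular, all positive
integers belong to $\sS$.
\end{theorem}

The proof in \cite{AL06} is the only earlier one that we know of; Caraiani
\cite{Ca10} later obtained analogues for the $5x+1$ function and for other
semigroups. Applegate and Lagarias make an integer smaller by mixing steps
of $T$ with multiplications by wild integers. A computer-generated list of
$28$ residue classes, supported by certificates for seven wild primes, does
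this outside the class $-1 \pmod{4096}$. That class requires infinitely
many multipliers $\frac{2^j+1}{3}$. To show that these are wild, they
advance the two conjectures in alternation, using smooth numbers in
arithmetic progressions, explicit bounds for $\pi(x)$, and a machine check
of the initial cases.

We keep their plan of descent and their multipliers $\frac{2^j+1}{3}$, and
add two observations. The first is that $\frac{3^kn+1}{n} \in \sW$ whenever
$2^k$ divides $3^kn+1$. This gives descent outside the class
$-1 \pmod{32}$ in one paragraph, with no wild multipliers. The second is
that the multipliers with $j = 5, 11, 23, 47, \dots$ suffice for the
remaining class, and that a direct recursion shows them to be wild. The
weak $3x+1$ conjecture can therefore be proved first, on its own. The wild
numbers conjecture then follows from Fermat's little theorem.

The steps of the descent are given in \S2 and the multipliers in \S3.
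Theorem~\ref{main} is proved in \S4. No result of the papers cited above is
assumed.

\section{Rescaled $3x+1$ Iterations}

For positive integers $a$ and $b$ we write
\[
a \to b \qquad \text{if} \qquad \frac{b}{a} \in \sW .
\]
This relation is transitive, and $n \to T(n)$ for all $n$. Both
$2 = \frac{T(1)}{1}$ and $\frac12 = \frac{T(2)}{2}$ lie in $\sW$, so
factors of $2$ may be inserted or removed on either side of an arrow. If
$m$ is wild then $n \to mn$. If $a$ is wild and $a \to b$, then $b$ is
wild. Finally, $n \in \sS$ exactly when $n \to 1$.

The idea of the first lemma is to multiply $n$ by a number $b$, iterate
$T$, and arrive at another multiple of $b$. The factor $b$ then cancels, so
we need not know whether it is wild.

\begin{lemma}\label{rescale}
Let $n$ and $k$ be positive integers. If $2^k$ divides $3^kn+1$, then
$n \to 3^kn+1$.
\end{lemma}

\begin{proof}
Put $b = 3^k - 2^k$. Then $bn + 1 \equiv 3^kn+1 \equiv 0 \pmod{2^k}$, so
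$bn = 2^kz-1$ for some integer $z \ge 1$. Applying the formula
$T(2y-1) = 3y-1$ a total of $k$ times gives
\[
T^{(k)}(bn) = 3^kz - 1 = \frac{3^k(bn+1) - 2^k}{2^k}
= b \cdot \frac{3^kn+1}{2^k}.
\]
Hence $\frac{3^kn+1}{n} = 2^k \cdot \frac{T^{(k)}(bn)}{bn} \in \sW$.
\end{proof}

For $k=1$ this is the usual step $n \to 3n+1$ at an odd number. For $k=2$
it offers a second way forward from each $n \equiv 3 \pmod 4$. We now
choose the better of the two.

\begin{lemma}\label{descent}
For each positive integer $n \not\equiv -1 \pmod{32}$ there is a positive
integer $n' \le \frac{27n+23}{32}$ with $n \to n'$.
\end{lemma}

\begin{proof}
Take $n' = \frac n2$ if $n$ is even, and $n' = \frac{3n+1}{4}$ if
$n \equiv 1 \pmod 4$. Otherwise $n = 4t-1$ with $8 \nmid t$. Here
$T^{(2)}(n) = 9t-1$ and $9n+1 = 4(9t-2)$, so by Lemma~\ref{rescale} we have
both
\[
n \to 9t-2 \qquad \text{and} \qquad n \to 9t-1 .
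\]
A pair of consecutive integers meets one of the classes
$0, 2, 4, 5 \pmod 8$ unless the pair is congruent to $6, 7$, and
$8 \nmid t$ excludes this. Thus $n \to x$ for some $x \le 9t-1$ of the form
$4r$, $8r+2$ or $8r+5$. Iterating $T$ gives
\[
4r \to r, \qquad 8r+2 \to 3r+1, \qquad 8r+5 \to 3r+2 .
\]
In each case the result is at most
$\frac{3x+2}{8} \le \frac{27t-1}{8} = \frac{27n+23}{32}$.
\end{proof}

To leave the class $-1 \pmod{32}$ we use an identity of Applegate and
Lagarias \cite[Lemma 2.2]{AL06}. It removes $j$ factors of $2$ from $n+1$
while multiplying $n+1$ by only $1+2^{-j}$.

\begin{lemma}\label{escape}
If $m = \frac{2^j+1}{3}$ is a wild integer, then
$2^jy - 1 \to (2^j+1)y-1$ for every integer $y \ge 1$.
\end{lemma}

\begin{proof}
Put $n = 2^jy-1$. Since $m$ is wild and $mn$ is odd,
\[
n \to mn \to 3mn+1 = (2^j+1)(2^jy-1)+1 = 2^j\big((2^j+1)y-1\big). \qedhere
\]
\end{proof}

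\section{Wild Multipliers}

We next produce enough wild integers to apply Lemma~\ref{escape}, starting
with three small ones.

\begin{lemma}\label{small}
The integers $5$, $7$ and $11$ are wild.
\end{lemma}

\begin{proof}
Lemma~\ref{rescale} applies to each of the equations
\begin{align*}
27 \cdot 5 + 1 &= 2^3 \cdot 17, &
3 \cdot 17 + 1 &= 2^2 \cdot 13, &
27 \cdot 13 + 1 &= 2^5 \cdot 11, \\
9 \cdot 11 + 1 &= 2^2 \cdot 25, &
3 \cdot 65 + 1 &= 2^2 \cdot 49, &
9 \cdot 7 + 1 &= 2^6 .
\end{align*}
The first four give $5 \to 17 \to 13 \to 11 \to 25$. Hence
$5 = \frac{25}{5}$ is wild, and therefore so are $13$, $11$ and
$65 = 5 \cdot 13$. The fifth equation now shows that $49$ is wild, and the
sixth that $\frac17 \in \sW$. So $7 = 49 \cdot \frac17$ is wild.
\end{proof}

Define exponents $j_i$ by $j_0 = 5$ and $j_{i+1} = 2j_i+1$.

\begin{lemma}\label{family}
For every $i \ge 0$, both
\[
c_i = \frac{2^{j_i+1}-1}{9} \qquad \text{and} \qquad
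m_i = \frac{2^{j_i}+1}{3}
\]
are wild integers.
\end{lemma}

\begin{proof}
Write $d = 2^{j_i}$, so that $9c_i = 2d-1$, $3m_i = d+1$ and
$9c_{i+1} = 4d^2-1$. Then
\begin{equation}\label{recursion}
3c_i + 1 = 2m_i, \qquad 27c_im_i + 1 = d(2d+1), \qquad
c_{i+1} = c_i(2d+1).
\end{equation}
Suppose that $c_i$ is a wild integer, as $c_0 = 7$ is by
Lemma~\ref{small}. It is odd, so the first identity shows that
$m_i = T(c_i)$ is a wild integer. Hence $c_im_i$ is wild. Since $8 \mid d$,
the second identity and Lemma~\ref{rescale} with $k=3$ show that $2d+1$ is
wild. By the third identity $c_{i+1}$ is a wild integer, and the lemma
follows by induction.
\end{proof}

\section{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{main}]
The generators of $\sS$ have denominators prime to $3$, and so do their
products. For the converse it is enough to show that every positive integer
$a$ lies in $\sS$ and that every positive integer $b$ prime to $3$ is wild,
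since then $\frac ab = a \cdot \frac1b \in \sS$.

\medskip
{\em Step 1. Every positive integer lies in $\sS$.}

We show that each $n > 1$ has an arrow to a smaller positive integer;
induction then gives $n \to 1$. The orbit $3, 5, 8, 4, 2, 1$ settles
$n \le 4$. For $n \ge 5$ we have $\frac{27n+23}{32} < n$, so
Lemma~\ref{descent} leaves only the case $n \equiv -1 \pmod{32}$.

In this case start from $x = n$, and let $e$ denote the exponent of $2$ in
$x+1$. As long as $e \ge 5$, take the largest $j_i \le e$ and replace
$x = 2^{j_i}y-1$ by $(2^{j_i}+1)y-1$. By Lemmas~\ref{escape}
and~\ref{family} this preserves the relation $n \to x$. It lowers $e$ by
exactly $j_i$ and multiplies $x+1$ by $1+2^{-j_i}$. Whenever $j_i$ is
chosen we have $e \le j_{i+1}-1 = 2j_i$, so no $j_i$ is chosen more than
twice. The process stops at some $x \not\equiv -1 \pmod{32}$. Because
$\sum_i 2^{-j_i} < 2^{-5} + 2^{-10} < \frac1{20}$, this $x$ satisfies
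\[
\frac{x+1}{n+1} \le \prod_{i \ge 0} \big(1+2^{-j_i}\big)^2
< \exp\Big(\frac1{10}\Big) < \frac{10}{9}.
\]
Lemma~\ref{descent} now gives $n \to x \to x'$ with
\[
x' < \frac{27}{32}(x+1) < \frac{15}{16}(n+1) < n ,
\]
where the last inequality holds since $n \ge 31$.

\medskip
{\em Step 2. Every positive integer prime to $3$ is wild.}

Suppose not, and let $p$ be the least exception. The integers
$1, 2, 5, 7, 11$ are wild, as are products of wild integers, so $p$ is a
prime and $p \ge 13$. Put
\[
u = \frac{2p-v}{3}, \qquad \text{where} \quad
v \in \begin{cases}
\{5, 11\} & \text{if } p \equiv 1 \pmod 3,\\
\{1, 7\} & \text{if } p \equiv 2 \pmod 3.
\end{cases}
\]
The two possible values of $u$ are consecutive odd integers between $0$ and
$p$. Choose $v$ so that $3 \nmid u$. Then $u$ is wild by the minimality of
$p$, and $v$ is wild. Thus $uv^{p-2}$ is an odd wild integer, and so
$3uv^{p-2}+1$ is wild. By Fermat's little theorem,
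\[
3uv^{p-2}+1 = (2p-v)v^{p-2}+1 \equiv 1 - v^{p-1} \equiv 0 \pmod p .
\]
So $pw$ is wild for some positive integer $w$. Step~1 gives
$\frac1w \in \sW$, and hence $p = pw \cdot \frac1w$ is wild, a
contradiction.
\end{proof}

\section{Concluding Remarks}

Applegate and Lagarias \cite[\S2]{AL06} showed that a fixed sequence of
multipliers and steps of $T$ cannot decrease the whole class
$-1 \pmod{2^j}$. This led them to use infinitely many multipliers, and to
pay for the small increase in Lemma~\ref{escape} with a fixed contraction
afterwards. Step~1 follows them in both respects. The difference is that
the identities \eqref{recursion} supply the multipliers in advance, so the
two conjectures no longer have to be proved together.

The reduction in Step~2 to finding one wild multiple $pw$ of $p$ is due to
Lagarias \cite[Theorem 3.3]{La06}, who found such a multiple by counting
smooth numbers. In the simultaneous induction of \cite{AL06} the cofactor
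$w$ has to stay within the range already treated. Here Step~1 is complete
before Step~2 begins, so the size of $w$ is irrelevant and Fermat's theorem
is enough.

The formula $T^{(k)}(2^kz-1) = 3^kz-1$ behind Lemma~\ref{rescale} is
classical. Numerical instances of the cancellation in that lemma can be
seen, in hindsight, in the certificates of Lagarias and Wilks
\cite[Table 1]{La06}. They contain the orbit segments $55, 83, 125$ and
$95, 143, 215, 323$, which are our arrows $11 \to 25$ and $5 \to 17$
multiplied by $b=5$ and $b=19$. The step from $65$ to $98$ used in
Lemma~\ref{small} occurs there as well.

\end{document}
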